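# A direct proof of ampleness under almost quasi-negative holomorphic sectional curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Zheng proved that a compact Kähler manifold has ample canonical bundle if some Kähler class has almost quasi-negative holomorphic sectional curvature and the capacity of the negative part does not tend to zero. We give a short proof that shows directly that $c_1(K_X)$ is a Kähler class. It uses only the theorems of Aubin and Yau, the Schwarz lemma and the positivity of Tian's $\alpha$-invariant. It needs no bigness criterion, no rational curves and no Mori theory, and it works under a weaker hypothesis.

## 1. Introduction

Let $(X,\omega_0)$ be a connected compact Kähler manifold of dimension $n\ge1$. We write
$$dd^c=\sqrt{-1}\,\partial\bar\partial,\qquad \Delta_\omega=\operatorname{tr}_\omega dd^c,\qquad K=2\pi c_1(K_X)=-[\operatorname{Ric}\omega_0].$$
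Put $V=\int_X\omega_0^n$, and let $\nu$ be the probability measure $\omega_0^n/V$.

For a Kähler metric $\hat\omega$ with curvature tensor $\hat R$, define the continuous functions
$$H_{\hat\omega}(x)=\max_{0\ne\xi\in T_x^{1,0}X}\frac{\hat R(\xi,\bar\xi,\xi,\bar\xi)}{|\xi|_{\hat\omega}^4},\qquad
\kappa_{\hat\omega}=\begin{cases}H_{\hat\omega}&\text{where }H_{\hat\omega}>0,\\[2pt] \frac{n+1}{2n}H_{\hat\omega}&\text{where }H_{\hat\omega}\le0.\end{cases}$$
For $\lambda>0$, Zhang and Zheng define the capacity of the negative part of the curvature by
$$\mathscr H(\hat\omega,\lambda;\omega_0)=\int_{\{\kappa_{\hat\omega}<0\}}\min\Big\{\frac{(-\kappa_{\hat\omega}\hat\omega)^n}{\omega_0^n},\,\lambda\Big\}\,\omega_0^n .$$
Their main theorem is the following.

**Theorem 1** (Zhang–Zheng [ZZ, Theorem 1.14]). *Let $\hat\omega_i\in[\omega_0]$ be Kähler metrics with $\max_XH_{\hat\omega_i}\to0$. Suppose that $\limsup_i\mathscr H(\hat\omega_i,\lambda;\omega_0)>0$ for some $\lambda>0$. Then $K_X$ is ample.*

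### Previous results

Wu–Yau [WY1] and Tosatti–Yang [TY] proved that $K_X$ is ample if a Kähler metric has negative holomorphic sectional curvature. In that case the maximum principle gives a direct analytic proof [WY2]. Diverio–Trapani [DT] and Wu–Yau [WY2] treated the quasi-negative case, where $H\le0$ everywhere and $H<0$ somewhere. The proof of Theorem 1 in [ZZ] follows their scheme, which has five stages.

1. $K_X$ is nef. This is quoted from [Z].
2. $\int_Xc_1(K_X)^n>0$. This is the main estimate of [ZZ]. It uses the Aubin–Yau theorem, the Schwarz lemma, the $\alpha$-invariant and a Hartogs-type lemma.
3. $K_X$ is therefore big, by Demailly–Păun [DP], and $X$ is projective, by Moishezon's theorem.
4. $X$ contains no rational curve. This is also quoted from [Z].
5. A projective manifold of general type without rational curves has ample canonical bundle. This rests on Mori theory and work of Kawamata; see [DT, Lemma 2.1].

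Broder–Tang [BT] extended the method of stage 2 to other curvature conditions. Wan [W] recently proved the quasi-negative theorem for Hermitian metrics on Kähler manifolds, again through bigness and the absence of rational curves. Recent results on Kobayashi's ampleness conjecture (see [Ex]) assume Brody hyperbolicity, which is not a hypothesis here. I know of no earlier proof of Theorem 1, or even of the quasi-negative theorem, that avoids rational curves.

### What is new

We replace the five stages by one estimate: an upper bound for $S=\operatorname{tr}_\omega\hat\omega$, where $\omega$ is a twisted Kähler–Einstein metric. Integrating the Schwarz inequality bounds $S$ on a set of definite measure. A maximum principle argument (Lemma 3) spreads this bound over $X$. A bound for $S$ lets us subtract a definite multiple of $\hat\omega$ from $\omega$, and this produces a Kähler form in the class $K$.

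Stages 2–5 disappear, and stage 1 takes a few lines. No new deep input replaces them. The only tool we use that is not explicit in [ZZ] is Yau's solution of the Calabi conjecture, which already underlies [DP]. The argument proves the following statement.

**Theorem 2.** *For every $\delta\in(0,1]$ there is $\varepsilon=\varepsilon(X,\omega_0,\delta)>0$ with the following property. Suppose a Kähler metric $\hat\omega\in[\omega_0]$ satisfies*
$$H_{\hat\omega}\le\varepsilon\ \text{ on }X,\qquad \nu\{H_{\hat\omega}<-\delta\}\ge\delta .$$
*Then $K-\varepsilon[\omega_0]$ is a Kähler class. In particular, $K_X$ is ample.*

Unlike the capacity condition, this hypothesis does not involve the volume form of $\hat\omega$.

**Theorem 2 implies Theorem 1.** Let $\hat\omega\in[\omega_0]$. We have $\int_X\hat\omega^n=V$, and $|\kappa_{\hat\omega}|\le\delta$ on $\{-\delta\le H_{\hat\omega}<0\}$. Hence
$$\mathscr H(\hat\omega,\lambda;\omega_0)\le V\big(\delta^n+\lambda\,\nu\{H_{\hat\omega}<-\delta\}\big).\tag{1}$$
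Choose $\delta\in(0,1]$ with $V(\delta^n+\lambda\delta)<\limsup_i\mathscr H(\hat\omega_i,\lambda;\omega_0)$. By (1), $\nu\{H_{\hat\omega_i}<-\delta\}\ge\delta$ for infinitely many $i$. For large $i$ we also have $H_{\hat\omega_i}\le\varepsilon$, so Theorem 2 applies. ∎

Theorem 2 gives $\int_XK^n\ge\varepsilon^nV$. By (1), it therefore also contains the gap theorem [ZZ, Theorem 1.17 and Remark 1.18]. Taking $\hat\omega=\omega_0$ gives the theorem of Diverio–Trapani and Wu–Yau.

## 2. Classical tools

Besides the $dd^c$-lemma and Kodaira's theorem that a positive line bundle is ample, we use three facts.

**(A) The theorems of Aubin and Yau** [A, Y1]. Let $\eta$ be a Kähler form and $f$ a smooth positive function.

* If $\int_Xf\eta^n=\int_X\eta^n$, there is a smooth $v$ with $\eta+dd^cv>0$ and $(\eta+dd^cv)^n=f\eta^n$.
* There is always a smooth $v$ with $\eta+dd^cv>0$ and $(\eta+dd^cv)^n=e^vf\eta^n$.

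If $\eta\in K+t[\hat\omega]$, apply the second statement with $dd^c\log f=\operatorname{Ric}\eta+\eta-t\hat\omega$. This gives a Kähler metric $\omega\in K+t[\hat\omega]$ with
$$\operatorname{Ric}\omega=-\omega+t\hat\omega.\tag{2}$$

**(B) The Schwarz lemma** [Y2, R, WY1]. If Kähler metrics $\omega,\hat\omega$ satisfy (2) with $t\ge0$, then $S=\operatorname{tr}_\omega\hat\omega$ satisfies
$$\Delta_\omega\log S\ge\Big(\frac tn-\kappa_{\hat\omega}\Big)S-1.\tag{3}$$

We recall the derivation. Take an $\omega$-unitary frame in which $\hat\omega$ is diagonal, with eigenvalues $a_i$. The Chern–Lu inequality reads
$$S\,\Delta_\omega\log S\ge\sum_i(\operatorname{Ric}\omega)_{i\bar i}\,a_i-\sum_{i,k}\hat R_{i\bar ik\bar k}.$$
By (2), the first sum is $-S+t\sum a_i^2$. Averaging $\hat R(\xi,\bar\xi,\xi,\bar\xi)\le H_{\hat\omega}|\xi|^4_{\hat\omega}$ over the $\omega$-unit sphere bounds the second sum above by $\frac12H_{\hat\omega}(S^2+\sum a_i^2)$. Now (3) follows from $S^2/n\le\sum a_i^2\le S^2$.

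**(C) The $\alpha$-invariant** [T, Proposition 2.1]. For every $b>0$ there are $\alpha\in(0,1]$ and $A\ge1$ such that
$$\int_Xe^{-2\alpha(u-\max_X u)}\,d\nu\le A\qquad\text{for all smooth }u\text{ with }dd^cu\ge-b\omega_0.\tag{4}$$

## 3. Spreading an upper bound

The following lemma is a variant of the mean value inequalities of Guo–Phong–Sturm [GPS] and Guedj–Tô [GT]. Comparison with an auxiliary Monge–Ampère equation comes from Chen–Cheng [CC] and Guo–Phong–Tong [GPT], and the iteration is in the spirit of De Giorgi and Kołodziej [K]. By treating a whole convex family of functions at once, we avoid quoting any $L^\infty$ estimate.

**Lemma 3.** *Let $\omega$ be a Kähler metric on $X$ and put $m=\omega^n/\int_X\omega^n$. Let $G\subset X$ be open with $m(G)\ge\gamma>0$. Suppose that, for some $\alpha>0$ and $B\ge1$,*
$$\int_Xe^{-\alpha v}\,dm\le B\quad\text{for all smooth }v\text{ with }\omega+dd^cv>0\text{ and }\sup_Gv=0.\tag{5}$$
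*Then there is $C=C(n,\gamma,\alpha,B)$ such that every smooth $w$ with $\Delta_\omega w\ge-n$ satisfies*
$$\max_Xw\le\sup_Gw+C.$$

*Proof.* We must find a common upper bound for the convex family
$$\mathcal F=\{w\in C^\infty(X,\mathbb R):\ \Delta_\omega w\ge-n\text{ on }X,\ \ w\le0\text{ on }G\}.$$
Fix $q\in(0,1)$ with $q^n>1-\gamma$, and $r>0$ with $Be^{-\alpha r}<q^{2n}$. Define
$$s_1=0,\qquad s_{k+1}=\frac{s_k+rkq^k}{1-q^k}.$$
Then, for all $k$,
$$s_k\le C:=\frac{r\sum_{j\ge1}jq^j}{\prod_{j\ge1}(1-q^j)}<\infty.$$
We construct closed sets $E_k$ such that
$$m(E_k)<q^{nk},\qquad\text{and}\qquad w\le s_k\ \text{ on }X\setminus E_k\ \text{ for every }w\in\mathcal F.\tag{6}$$
This suffices. Indeed, for $w\in\mathcal F$ the open set $\{w>C\}$ then lies in every $E_k$, so it has measure zero and is empty.

Take $E_1=X\setminus G$, and suppose $E_k$ is given. Since $E_k$ is closed and $m(E_k)<q^{nk}$, there is a smooth $f>0$ with $\int_Xf\,dm=1$ and $f>q^{-nk}$ on $E_k$. By (A), solve
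$$(\omega+dd^cv)^n=f\omega^n,\qquad \omega+dd^cv>0,\qquad\sup_Gv=0.$$
The arithmetic–geometric mean inequality gives $\Delta_\omega v\ge nf^{1/n}-n$. In particular $v\in\mathcal F$.

For any $w\in\mathcal F$, the function $u=(1-q^k)w+q^kv$ belongs to $\mathcal F$, and
$$\Delta_\omega u\ge n\big(q^kf^{1/n}-1\big)>0\quad\text{on }E_k.$$
So $u$ attains its maximum outside $E_k$. By (6), applied to $u$, this maximum is at most $s_k$. That is,
$$(1-q^k)w\le s_k-q^kv\quad\text{on all of }X.$$
Hence $w\le s_{k+1}$ outside the closed set $E_{k+1}=\{v\le-rk\}$, which does not depend on $w$. Finally, (5) gives
$$m(E_{k+1})\le Be^{-\alpha rk}\le(Be^{-\alpha r})^k<q^{2nk}\le q^{n(k+1)}.$$
This completes the induction. ∎

## 4. Proof of Theorem 2

Fix $b\ge1$ with $\omega_0-\operatorname{Ric}\omega_0\le b\omega_0$, and take $\alpha,A$ from (4). Let $\hat\omega$ satisfy the hypotheses of the theorem with some $\varepsilon\in(0,\frac{\alpha}{2n}]$. The constants $L,c,\gamma,M,B,C$ below depend only on $n,\alpha,A,\delta$, and not on $\varepsilon$ or $\hat\omega$. We fix $\varepsilon$ at the end.

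### Step 1. Reduction to a trace bound

Let
$$T=\inf\{t\in\mathbb R:\ K+t[\omega_0]\text{ is a Kähler class}\}.$$
This is a real number, and $K+t[\omega_0]$ is Kähler for every $t>T$. We must show that $T<-\varepsilon$.

For $t>\max(T,0)$, let $\omega_t\in K+t[\omega_0]$ solve (2), and put $S_t=\operatorname{tr}_{\omega_t}\hat\omega$. Since $\hat\omega\le S_t\,\omega_t$, the form $\omega_t-s\hat\omega$ is Kähler whenever $s<1/\max S_t$. Therefore
$$T\le t-\frac1{\max S_t}.\tag{7}$$

Since $\kappa_{\hat\omega}\le\varepsilon$, evaluating (3) at a maximum point of $S_t$ gives $1/\max S_t\ge t/n-\varepsilon$. Thus $T\le t-t/n+\varepsilon$. If $T>0$, letting $t\downarrow T$ gives $T\le n\varepsilon$. So $T\le n\varepsilon$ in every case, and we may fix
$$t=2n\varepsilon\le\alpha\le1,\qquad\omega=\omega_t,\qquad S=S_t,\qquad m=\frac{\omega^n}{\int_X\omega^n}.$$
It remains to bound $S$ independently of $\varepsilon$.

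### Step 2. A bound for $S$ on a set of definite measure

Write
$$\hat\omega=\omega_0+dd^c\psi,\qquad\omega=t\omega_0-\operatorname{Ric}\omega_0+dd^c\varphi,\qquad\max\psi=\max\varphi=0.$$
By the choice of $b$, estimate (4) applies to both $\psi$ and $\varphi$. Equation (2) says that $dd^c\log(\omega^n/\omega_0^n)=dd^c(\varphi-t\psi)$. Hence
$$dm=Z^{-1}e^{\varphi-t\psi}\,d\nu,\qquad Z=\int_Xe^{\varphi-t\psi}\,d\nu\le\int_Xe^{-2\alpha\psi}\,d\nu\le A.\tag{8}$$

Define $L>0$ by $Ae^{-2\alpha L}=\delta/2$. By (4), $\nu\{\varphi\le-L\}\le\delta/2$. So the open set
$$N=\{H_{\hat\omega}<-\delta\}\cap\{\varphi>-L\}$$
has $\nu(N)\ge\delta/2$. Since $\psi\le0$, (8) gives $Z\,m(N)\ge c:=e^{-L}\delta/2$. As $m(N)\le1$ and $Z\le A$, we obtain
$$Z\ge c,\qquad m(N)\ge2\gamma,\qquad\text{where }\gamma:=\frac c{2A}.\tag{9}$$

The coefficient $t/n-\kappa_{\hat\omega}$ in (3) is positive on $X$ and at least $\delta/2$ on $N$. Thus
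$$\Delta_\omega\log S\ge\tfrac\delta2\,\mathbf 1_N\,S-1.\tag{10}$$
Integrating against $m$ gives $\int_NS\,dm\le2/\delta$. Put $M=2/(\delta\gamma)$. Then $m(N\cap\{S\ge M\})\le\gamma$, so the open set
$$G=N\cap\{S<M\}$$
has $m(G)\ge\gamma$.

### Step 3. A bound for $S$ everywhere

We check hypothesis (5). Let $\omega+dd^cv>0$ and $\sup_Gv=0$, and put $u=\varphi+v$. Then $dd^cu\ge-b\omega_0$. Also $\max u\ge-L$, because $\varphi>-L$ on $G$. Since $v\ge u$, estimate (4) gives
$$\int_Xe^{-2\alpha v}\,d\nu\le Ae^{2\alpha L}.$$
By (8) and (9), $dm\le c^{-1}e^{-\alpha\psi}d\nu$. The Cauchy–Schwarz inequality now yields
$$\int_Xe^{-\alpha v}\,dm\le\frac1c\Big(\int_Xe^{-2\alpha v}d\nu\Big)^{1/2}\Big(\int_Xe^{-2\alpha\psi}d\nu\Big)^{1/2}\le\frac{Ae^{\alpha L}}c=:B.$$

By (10), $\Delta_\omega\log S\ge-1\ge-n$. So Lemma 3 applies to $w=\log S$ and gives $\max S\le Me^C$. By (7),
$$T\le2n\varepsilon-\frac1{Me^C}.$$
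Since $M$ and $C$ do not depend on $\varepsilon$, we may take
$$\varepsilon=\min\Big\{\frac\alpha{2n},\ \frac1{(2n+2)Me^C}\Big\}.$$
Then $T\le-2\varepsilon$. Hence $K-\varepsilon[\omega_0]$ and $K$ are Kähler classes, and $K_X$ is ample by Kodaira's theorem. ∎

**Sources of the ideas in this section.** The use of equation (2) is due to Wu–Yau [WY1]. The bound $T\le n\varepsilon$ is the nefness argument of [TY, Z], with (7) in place of higher-order estimates. Integrating (3) is the starting point of [DT, WY2]. Controlling $e^{-t\psi}$ by the $\alpha$-invariant is taken from [ZZ].
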